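\documentclass[a4paper,USenglish,cleveref,autoref,thm-restate]{lipics-v2021}
\nolinenumbers
\hideLIPIcs

\newcommand{\para}[1]{\subparagraph*{#1}}
\newtheorem{fact}[theorem]{Fact}
\crefname{fact}{Fact}{Facts}
\crefname{observation}{Observation}{Observations}

\newcommand{\rev}{\overleftarrow}
\newcommand{\inv}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\HDD}{\mathsf{HDD}}
\newcommand{\LCS}{\mathsf{LCS}}
\newcommand{\SETH}{\mathsf{SETH}}
\newcommand{\OVH}{\mathsf{OVH}}
\newcommand{\lcp}{\mathsf{lcp}}
\newcommand{\EL}{E_\mathsf{L}}
\newcommand{\ER}{E_\mathsf{R}}
\newcommand{\syma}{\mathtt{a}}
\newcommand{\symb}{\mathtt{b}}
\newcommand{\enc}[2]{\langle #1,#2\rangle}

\title{A Short Proof of the Hairpin Completion Distance Lower Bound}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Design and analysis of algorithms}
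\keywords{Fine-grained complexity, Hairpin completion, LCS}

\begin{document}

\maketitle

\begin{abstract}
A hairpin completion extends a string at one end by the reverse complement of a piece taken from its other end.
The least number of completions that turn one given string into another is their hairpin completion distance, and it is computable in quadratic time.
Boneh, Fried, Golan and Kraus (CPM 2024) proved that a strongly subquadratic algorithm would refute the Strong Exponential Time Hypothesis, already for an alphabet of size four.
We give a short proof of their theorem.
From binary strings $S$ and $T$ we build, in linear time, two strings at distance exactly $3|S|+2|T|-\LCS(S,T)$.
The analysis is a direct count of operations, with no need to bring an optimal sequence into a normal form.
One argument covers both definitions of the operation that they consider, and two letters suffice for each.
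\end{abstract}

\section{Introduction}\label{sec:intro}

Hairpin completion~\cite{CMM06} models a DNA strand that folds back, binds to itself, and is then extended along its own unpaired part.
In terms of strings, every symbol $\sigma$ has a complement $\inv\sigma$, and a completion either appends the reverse complement of a prefix or prepends the reverse complement of a suffix.
The original definition also asks for a pair of complementary symbols at which the strand binds, and the modified definition of~\cite{BFGK24} drops this requirement.

The hairpin completion distance from $y$ to $x$ is the least number of completions that turn $y$ into $x$, or $\infty$ if this is impossible.
For $n=|x|$, it was computed in $O(n^3)$ time by Manea, Mart\'in-Vide and Mitrana~\cite{MMM09}, in $O(n^2\log n)$ time by Manea~\cite{Manea10}, and in $O(n^2)$ time by Boneh, Fried, Micl\u{a}u\c{s} and Popa~\cite{BFMP23}.
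Boneh, Fried, Golan and Kraus~\cite{BFGK24} then showed that the exponent $2$ cannot be lowered unless the Strong Exponential Time Hypothesis ($\SETH$)~\cite{IP01} fails.
We give a new proof of their theorem, in the following form.

\begin{theorem}\label{thm:main}
Fix $\eps>0$ and either of the two definitions of hairpin completion.
An $O(|x|^{2-\eps})$-time algorithm for the hairpin completion distance from $y$ to $x$ would refute $\SETH$.
The same is true for an algorithm that only handles binary strings with $|y|\le 36$.
\end{theorem}

A binary instance is also an instance over $\{A,C,G,T\}$ that uses only $A$ and $T$, so this includes the statement of~\cite{BFGK24} for alphabets of size $4$.
Their construction is binary for the modified definition and uses four letters for the original one.

The proof in~\cite{BFGK24} is a reduction from Longest Common Subsequence ($\LCS$) with long periodic gadgets.
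It uses exchange arguments to show that some optimal sequence of operations is well-behaved, evaluates the cost of matched gadgets through Fibonacci numbers, and passes to the original definition by a second reduction.
We need none of these steps.
We use four codewords, each a prefix of the next, and they turn hairpin operations into moves on two strings of digits.
A symbol of the $\LCS$ instance then takes only five or three digits, and the moves of an \emph{arbitrary} sequence can be counted gadget by gadget.

Several ideas are taken from~\cite{BFGK24}: reducing from $\LCS$, placing the two encoded inputs on opposite sides of a fixed string $y$, arguing about deletions instead of completions, and building a cheap sequence from skip and match phases.
\Cref{obs:unique,lem:states} adapt their observations that $y$ is never touched and that the end symbols are preserved, and the padding in our codewords plays the role of their interleaved extra letter.
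Splitting a word at the occurrences of its binding site is also familiar from formal language theory~\cite{KKS11}.
The only result that we use without proof is the hardness of $\LCS$~\cite{BK15}, on which~\cite{BFGK24} also relies.

Recent work claims subexponential algorithms for $k$-SAT, which would refute $\SETH$ (see~\cite{OpenAI26} and the discussion in~\cite{Zhou26}).
We make no use of it.
Our reduction from $\LCS$ is unconditional, and it proves \cref{thm:main} also with the weaker Orthogonal Vectors Hypothesis in place of $\SETH$.

\Cref{sec:reduction} presents the reduction and derives \cref{thm:main} from a formula for the distance.
The formula is proved in \cref{sec:moves,sec:cost,sec:correctness}.

\section{Preliminaries}\label{sec:prelim}

We write $W[i]$ for the $i$th symbol of a string $W$, $W[i..j]$ for a substring, and $\cdot$ or $\bigodot$ for concatenation.
The length of the longest common prefix of $W$ and $W'$ is $\lcp(W,W')$.

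\para{Hairpin Operations.}
The alphabet carries a complement map with $\inv{\inv\sigma}=\sigma$ and $\inv\sigma\ne\sigma$.
The \emph{reverse complement} of $W$ is $\rev W=\inv{W[|W|]}\cdots\inv{W[2]}\cdot\inv{W[1]}$.
A parameter $\delta\in\{0,1\}$, fixed throughout the paper, selects the definition: $\delta=1$ is the original one and $\delta=0$ is the modified one, both as stated in~\cite{BFGK24}.

\begin{definition}[Hairpin Operations]\label{def:hairpin}
Let $1\le\ell\le|Q|$.
The \emph{right completion} of length $\ell$ maps $Q$ to $Q\cdot\rev{Q[1..\ell]}$, and the \emph{left completion} maps $Q$ to $\rev{Q[|Q|-\ell+1..|Q|]}\cdot Q$.
When $\delta=1$, the former requires $Q[\ell+1]=\inv{Q[|Q|]}$ and the latter requires $Q[|Q|-\ell]=\inv{Q[1]}$.
A right (left) \emph{deletion} is the inverse of a right (left) completion.
\end{definition}

Let $\HDD(x,y)$ be the least number of deletions that turn $x$ into $y$.
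Read backwards, deletions are completions, so $\HDD(x,y)$ is the hairpin completion distance from $y$ to $x$.
We use \cref{def:hairpin} only through the following restatement.

\begin{observation}[Valid Deletions]\label{obs:valid}
A deletion of length $\ell\ge1$, at either end, applies to $W$ if and only if $\lcp(W,\rev W)\ge\ell+\delta$ and $|W|\ge2(\ell+\delta)$.
\end{observation}

Indeed, $W$ and $\rev W$ agree on $\ell$ symbols exactly when the length-$\ell$ prefix and suffix of $W$ are reverse complements of each other, and these two parts must not overlap.
For $\delta=1$, the additional requirement at either end reads $W[\ell+1]=\inv{W[|W|-\ell]}$, for two distinct positions between these parts.

\para{Longest Common Subsequence.}
$\LCS(S,T)$ is the largest $c$ for which there are indices $i_1<\dots<i_c$ and $j_1<\dots<j_c$ with $S[i_k]=T[j_k]$ for all $k$.
The Orthogonal Vectors Hypothesis ($\OVH$) says that for no $\eps>0$ can one decide in $O(N^{2-\eps}\mathrm{poly}(d))$ time whether two sets of $N$ vectors in $\{0,1\}^d$ contain an orthogonal pair, one vector from each set.

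\begin{fact}[{Bringmann and K\"unnemann~\cite[Theorem~1.2 and Section~2.1]{BK15}}]\label{fact:lcs}
If, for some $\eps>0$, the $\LCS$ of two binary strings of length at most $n$ is computable in $O(n^{2-\eps})$ time, then both $\OVH$ and $\SETH$ are false.
\end{fact}

\section{The Reduction}\label{sec:reduction}

Let $S,T\in\{0,1\}^*$.
We first rewrite them as strings over the \emph{digits} $0,1,2,3$.
For $\alpha\in\{0,1\}$, the left and right \emph{gadgets} are the digit strings
\[
\EL(\alpha)=32\cdot 3\alpha0 \qquad\text{and}\qquad \ER(\alpha)=3\cdot 3\alpha ,
\]
and we set
\[
A=\Bigl(\bigodot_{i=1}^{|S|}\EL(S[i])\Bigr)\cdot 32
\qquad\text{and}\qquad
B=\Bigl(\bigodot_{j=1}^{|T|}\ER(T[j])\Bigr)\cdot 33 .
\]
Note that $A$ does not contain $33$ and $B$ does not contain $2$.

Next we encode digits over the alphabet $\{\syma,\symb\}$, where $\inv\syma=\symb$.
The \emph{codeword} of a digit $k$ is
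\[
\varphi(k)=\syma\,(\syma^\delta\symb)^k ,
\]
and $\varphi$ extends to digit strings by concatenation.
For digit strings $U$ and $V$, let
\[
\enc UV=\varphi(U)\cdot\syma^5\symb^5\cdot\rev{\varphi(V)} .
\]
The \emph{center} $\syma^5\symb^5$ is its own reverse complement, so the reverse complement of $\enc UV$ is $\enc VU$.
The output of the reduction is
\[
x=\enc AB \qquad\text{and}\qquad y=\enc{32}{33}.
\]

\begin{restatable}[Reduction Correctness]{lemma}{lemreduction}\label{lem:reduction}
$\HDD(x,y)=3|S|+2|T|-\LCS(S,T)$.
\end{restatable}

\begin{proof}[Proof of \cref{thm:main}, given \cref{lem:reduction}]
We may assume $\eps<1$.
The strings $x$ and $y$ are binary and can be written down in linear time, with $|x|=O(|S|+|T|)$ and $|y|=25+11\delta\le36$.
An $O(|x|^{2-\eps})$-time algorithm for the distance therefore yields $\LCS(S,T)$ in $O((|S|+|T|)^{2-\eps})$ time, and \cref{fact:lcs} applies.
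\end{proof}

\subsection{Intuition for the Reduction}\label{sec:intuition}

Think of two pointers that scan $A$ and $B$ from left to right.
A deletion advances one pointer over a piece of text that also appears at the other pointer.
Since each codeword is a prefix of the next, the last digit of the piece may be smaller than the digit opposite it.

A right gadget never takes fewer than two deletions.
A left gadget normally takes three, and it takes two only if each of its halves $32$ and $3\alpha0$ is removed whole.
For the first half, the pointer in $B$ must be between gadgets.
For the second, it must be \emph{inside} a gadget that encodes the same symbol $\alpha$.
Thus the pointer in $B$ has to enter a new gadget for every deletion saved, and the savings spell out a common subsequence.

\section{Deletions as Moves}\label{sec:moves}

We begin by making the two-pointer process precise.

\begin{definition}[States and Moves]\label{def:moves}
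A nonempty digit string $X$ \emph{fits} a digit string $Y$ if $|X|\le|Y|$, $X[i]=Y[i]$ for all $i<|X|$, and $X[|X|]\le Y[|X|]$.
A \emph{state} is a pair $(U,V)$ of a suffix $U$ of $A$ and a suffix $V$ of $B$, both of length at least $2$.
A \emph{move} leads from a state $(U,V)$ to another state.
A \emph{left} move removes a prefix of $U$ that fits $V$, and a \emph{right} move removes a prefix of $V$ that fits $U$.
The removed prefix is the \emph{piece} of the move.
\end{definition}

The goal of this section is the following lemma.

\begin{restatable}[Distance in Moves]{lemma}{lemmoves}\label{lem:moves}
$\HDD(x,y)$ is the least number of moves that lead from $(A,B)$ to $(32,33)$.
\end{restatable}

Call the string $\syma^{\delta+1}$ the \emph{marker}.

\begin{observation}[Markers]\label{obs:marker}
In $\enc UV$, a marker starts at a position of $\varphi(U)$ if and only if a codeword starts there.
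A marker also starts at the first position of the center.
\end{observation}
\begin{proof}
The center and the codewords of $1,2,3$ begin with the marker.
The codeword $\varphi(0)=\syma$ is followed by another codeword or by the center, so a marker starts there too.
Every other position of $\varphi(U)$ lies in a factor $\syma^\delta\symb$, and hence there is a $\symb$ among the $\delta+1$ symbols that start at it.
\end{proof}

\begin{observation}[Unique Occurrence]\label{obs:unique}
The string $y$ occurs exactly once in $x$.
\end{observation}
\begin{proof}
In $\varphi(A)$ and $\varphi(B)$, a run of $\symb$'s has length at most $3$.
A run of $\syma$'s has length at most $2+(\delta+1)\le4$, because neither $A$ nor $B$ contains $000$.
As $\varphi(A)$ ends with $\symb$, the only occurrence of $\syma^5$ in $x$ is in the center.
Since $y$ contains $\syma^5$, its only occurrence is the one around the center.
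\end{proof}

\begin{lemma}[Codewords Are Never Cut]\label{lem:states}
Let $x=W_0,W_1,\dots,W_h=y$ be a sequence of deletions, and view each $W_r$ as an interval of $x$.
Then each $W_r$ is the interval $\enc UV$ for some state $(U,V)$.
\end{lemma}
\begin{proof}
By \cref{obs:unique}, every $W_r$ contains the central occurrence of $y$.
We claim that both $W_r$ and $\rev{W_r}$ begin with the marker.
This holds for $r=0$ and $r=h$.
For $0<r<h$, the deletion that produced $W_r$ left one end unchanged, so by induction one of $W_r$ and $\rev{W_r}$ begins with the marker.
Another deletion applies to $W_r$, so $\lcp(W_r,\rev{W_r})\ge1+\delta$ by \cref{obs:valid}, and the other one begins with the marker as well.

Now \cref{obs:marker}, applied to $x=\enc AB$ and to $\rev x=\enc BA$, shows that both ends of $W_r$ are at codeword boundaries.
At least two codewords remain on each side of the center, because $W_r$ contains $y$.
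\end{proof}

\lemmoves*
\begin{proof}
By \cref{lem:states}, it suffices to show the following for every state $(U,V)$.
If $X$ is a nonempty prefix of $U$, then a left deletion of length $|\varphi(X)|$ applies to $\enc UV$ if and only if $X$ fits $V$; and the same holds for right deletions, with $U$ and $V$ exchanged.

Neither of $U$ and $V$ is a prefix of the other, since only $U$ contains $2$ and only $V$ contains $33$.
So $U$ begins with $Cu$ and $V$ begins with $Cv$, for some digit string $C$ and digits $u\ne v$.
Let $k=\min\{u,v\}$.
Both $\enc UV$ and its reverse complement $\enc VU$ begin with $\varphi(Ck)$.
The one with the smaller digit continues with the marker $\syma^{\delta+1}$, by \cref{obs:marker}, and the other continues with $\syma^\delta\symb$.
Hence
\[
\lcp\bigl(\enc UV,\enc VU\bigr)=|\varphi(Ck)|+\delta .
\]
Moreover, the length of $\enc UV$ is at least $2|\varphi(Ck)|+10$.
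By \cref{obs:valid}, a deletion of length $\ell$ therefore applies if and only if $\ell\le|\varphi(Ck)|$.

A nonempty prefix $X$ of $U$ satisfies $|\varphi(X)|\le|\varphi(Ck)|$ exactly when $X$ is a prefix of $C$, or $X=Cu$ and $u<v$.
These are exactly the prefixes of $U$ that fit $V$.
The argument for prefixes of $V$ is identical.
\end{proof}

\section{Cost of Gadgets}\label{sec:cost}

From now on we work with digits only.
Let $(U,V)$ be a state.
If $U$ begins with $3$, then it begins with $32$ or with $3\alpha0$ for some $\alpha\in\{0,1\}$.
If $V$ begins with $3$, there are also two possibilities:
\begin{itemize}
\item $V$ is \emph{closed}: it starts at the first digit of a gadget, or $V=33$. Then $V$ begins with $33$.
\item $V$ is \emph{open at $j$}: it starts at the second digit of the $j$th gadget. Then $V$ begins with $3\cdot T[j]\cdot3$.
\end{itemize}

\begin{lemma}[Long Pieces]\label{lem:pieces}
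In any sequence of moves from $(A,B)$, a piece with at least two digits is one of the following, where $(U,V)$ is the state before the move.
\begin{enumerate}
\item The factor $3\alpha$ of a gadget $\EL(\alpha)$ or $\ER(\alpha)$.
\item The half $32$ of a left gadget. In this case $V$ is closed.
\item The half $3\alpha0$ of a left gadget. In this case $V$ is open at some $j$ with $T[j]=\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first digit of the string that moves is at most the first digit of the string that stays.
So a move never decreases $\max\{U[1],V[1]\}$.
This maximum is $3$ initially, and therefore the string that stays always begins with $3$.
A piece with at least two digits shares its first digit with that string, so before such a move both $U$ and $V$ begin with $3$.
Note also that if $X$ fits a string, then so does every nonempty prefix of $X$.

In a right move, the piece begins with $33$ or with the factor $3\alpha$ of a gadget, which is followed in $B$ by $3$.
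Neither $33$ nor $3\alpha3$ fits $U$, which begins with $32$ or with $3\beta0$ for some $\beta\in\{0,1\}$.
So the piece is $3\alpha$.

In a left move, all digits of the piece except the last form a prefix of $V$.
As $V$ begins with neither $32$ nor $3\alpha0$, the piece is $32$, $3\alpha$ or $3\alpha0$.
It lies in a gadget, since the last two digits of $A$ are never removed.
Finally, $32$ fits $V$ only if $V[2]\ge2$, which means that $V$ is closed.
Similarly, $3\alpha0$ fits $V$ only if $V[2]=\alpha$, which means that $V$ is open at some $j$ with $T[j]=\alpha$.
\end{proof}

Call a state $(U,V)$ \emph{aligned} if $U$ begins with $32$ and $V$ begins with $33$.
Removing whole gadgets from an aligned state leaves an aligned state.

\begin{lemma}[Skipping and Matching]\label{lem:phases}
From an aligned state, one can remove the next left gadget in $3$ moves, or the next right gadget in $2$ moves.
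If these two gadgets encode the same symbol, one can remove both in $4$ moves.
\end{lemma}
\begin{proof}
To remove $\EL(\alpha)$, use the pieces $32$, $3\alpha$, $0$, each of which fits $33$.
To remove $\ER(\alpha)$, use the pieces $3$, $3\alpha$, each of which fits $32$.
To remove both, use the moves
\[
(32\cdot3\alpha0\cdot U,\ 3\cdot3\alpha\cdot V)
\to(3\alpha0\cdot U,\ 3\cdot3\alpha\cdot V)
\to(3\alpha0\cdot U,\ 3\alpha\cdot V)
\to(U,\ 3\alpha\cdot V)
\to(U,V),
\]
where $(U,V)$ is aligned.
They are valid because, in this order, $32$ fits $33$, $3$ fits $3$, $3\alpha0$ fits $3\alpha3$, and $3\alpha$ fits $32$.
\end{proof}

\section{Correctness}\label{sec:correctness}

\lemreduction*
\begin{proof}
By \cref{lem:moves}, we may count moves from $(A,B)$ to $(32,33)$.

\para{Upper bound.}
Fix a longest common subsequence, and let $c$ be its length.
Starting from the aligned state $(A,B)$, process its $c$ matched pairs in order.
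For each pair, use \cref{lem:phases} to remove the unmatched gadgets that precede it one at a time, and then to remove the two matched gadgets together.
At the end, remove the remaining gadgets one at a time.
The number of moves is
\[
3(|S|-c)+2(|T|-c)+4c=3|S|+2|T|-\LCS(S,T).
\]

\para{Lower bound.}
Take any sequence of moves from $(A,B)$ to $(32,33)$.
By \cref{lem:pieces}, every piece lies within one gadget, and every gadget is split into at least two pieces.
Call a left gadget \emph{cheap} if it is split into exactly two, and let $i_1<\dots<i_c$ be the indices of the cheap gadgets.
The sequence has at least $3|S|-c+2|T|$ moves, so it remains to show that $c\le\LCS(S,T)$.

By \cref{lem:pieces}, the pieces of the cheap gadget $\EL(S[i_k])$ are its two halves.
The right string $V$ is closed when the first half is removed.
When the second half is removed, $V$ is open at some $j_k$ with $T[j_k]=S[i_k]$.
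For $k<c$, the string $V$ is thus open at $j_k$, later closed, and later still open at $j_{k+1}$.
Since $V$ only gets shorter, $j_k<j_{k+1}$.
The pairs $(i_k,j_k)$ therefore form a common subsequence of length $c$.
\end{proof}

\end{document}
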